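\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\jb}{{\bar{j}}}
\newcommand{\Du}{\hat{D}}
\newcommand{\Dl}{\check{D}}
\newcommand{\RT}{\mathcal{R}_{\mathsf{RTD}}}
\newcommand{\RS}{\mathcal{R}_{\mathsf{SC}}}

\begin{document}

\title{Binary-Input Broadcast Channels with Privacy Leakage Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A broadcast channel (BC) carries a common message and two private messages, and the rate at which each private message may leak to the other receiver is limited. For every binary-input BC we determine the optimal trade-off between the common rate and the total confidential rate. It is attained by randomized time division between two wiretap codes. In particular, the secrecy sum-capacity is the larger of the two wiretap capacities. Whether randomized time division is sum-rate optimal without secrecy is a long-standing open question. For a class that contains the binary skew-symmetric BC we determine the entire three-dimensional secrecy-capacity region. For every BC with binary input and outputs we determine the region above an explicit common rate, and at all common rates we determine the part of the boundary that favors the stronger user. These results extend to an explicit range of positive leakages. The sum-capacity of the skew-symmetric BC, for example, is $\frac12\log\frac{32}{27}+2L$ when each leakage is limited to $L\le0.0975$ bits. The key step is an Envelope Splitting Lemma. It also applies to more capable BCs, whose sum-capacity we find at all leakage levels, and to products of channels from the two classes.
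\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, concave envelope, privacy leakage, randomized time division, secrecy.
\end{IEEEkeywords}

\section{Introduction}\label{SEC:intro}

A secrecy requirement adds a constraint to a communication problem, so one expects it to make the problem harder. For the two-user broadcast channel (BC), the classical solutions with two confidential messages all concern channels that were first solved without secrecy. We show that for binary inputs the order can be reversed. Under secrecy, and under moderate leakage constraints, one can solve channels whose ordinary capacity has been open for decades.

\subsection{Past Work}

The wiretap channel was introduced by Wyner \cite{Wyner} and solved in general, with a common message, by Csisz\'ar and K\"orner \cite{CK}. Liu, Mari\'c, Spasojevi\'c and Yates \cite{LMSY} gave inner and outer bounds for the BC with two confidential messages. Xu, Cao and Chen \cite{XCC} added a common message. The secrecy-capacity region is known for less noisy and semi-deterministic BCs \cite{LMSY,XCC} and for Gaussian multi-antenna BCs \cite{LLPS}. Goldfeld, Kramer and Permuter \cite{GKP} replaced secrecy by leakage constraints. They derived inner and outer bounds and showed that these meet for semi-deterministic BCs, for physically degraded BCs and for degraded message sets.

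Without secrecy, Marton's inner bound \cite{Marton} was recently shown to be suboptimal by Huang, Liu and Liu \cite{HLL}. Their channel has a non-binary input, and the binary case remains open. Its study goes back to Hajek and Pursley \cite{HP}. For binary inputs, Marton's sum-rate equals that of \emph{randomized time division} (RTD) \cite{GJNW}, in which a commonly decoded codeword assigns each channel use to one user. The standard test case is the binary skew-symmetric BC (BSSC). Here RTD gives $0.3616$ bits, while the outer bound of \cite{NE} gives $0.3725$ bits \cite{GJNW}. Its sum-capacity is listed as an open problem in \cite[Ch.~8]{EK}.

We describe auxiliary random variables by concave envelopes, as advocated by Nair \cite{Nair}. Ozel and Ulukus \cite{OU} used the difference of the two mutual information functions in a similar geometric way for the single-user wiretap channel.

\subsection{Model and Contributions}

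We use the model of \cite{GKP} and prove the following.
\begin{itemize}
\item For \emph{every} binary-input BC, RTD attains the optimal trade-off between the common rate and the total confidential rate (Theorem~\ref{TM:total}).
\item Under a curvature condition, RTD attains further parts of the secrecy-capacity region. It attains the whole region if the two wiretap capacities are also equal (Theorem~\ref{TM:regular}). This solves the BSSC with one common and two confidential messages.
\item These optimal points move linearly with the permitted leakages over an explicit range (Theorem~\ref{TM:leak}).
\item For more capable BCs the trade-off between the common rate and the total private rate is found at all leakage levels. The whole region is found when only the stronger user's message is protected (Theorem~\ref{TM:MC}).
\item Theorem~\ref{TM:total} extends to products of binary-input and more capable BCs (Theorem~\ref{TM:product}).
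\end{itemize}
The coding theorem and the converse technique are those of \cite{LMSY,XCC,GKP}. What is new is the proof that the resulting bounds meet on these classes. We do not obtain the leakage-capacity region of a general BC, and we do not settle the binary-input problem without secrecy.

\subsection{Organization}

Section~\ref{SEC:notation} fixes notation, and Section~\ref{SEC:lemma} states the Envelope Splitting Lemma. Section~\ref{SEC:BC} describes the model and the results. Special cases are treated in Section~\ref{SEC:special} and the BSSC in Section~\ref{SEC:example}. Proofs are in Section~\ref{SEC:proofs}, and Section~\ref{SEC:summary} concludes.

\section{Notations and Preliminary Definitions}\label{SEC:notation}

\subsection{Notations}

Alphabets are finite and logarithms are to base 2. We write $h$ for the binary entropy function, $x^+=\max\{x,0\}$ and $\jb=3-j$. The set of probability mass functions on $\X$ is $\mathcal{P}(\X)$. If $\X=\{0,1\}$ we identify $p\in\mathcal{P}(\X)$ with $\mathbb{P}(X=1)\in[0,1]$.

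Fix a BC $\Gamma_{Y_1,Y_2|X}$. Let $I_j(p)$ be the value of $I(X;Y_j)$ when $X\sim p$, and set
\begin{equation}
D(p)=I_1(p)-I_2(p).
\end{equation}
Receiver 1 is \emph{more capable} if $D\ge0$. The BC is called more capable if one of its receivers is.

Every auxiliary random variable $A$ satisfies the Markov chain $A-X-(Y_1,Y_2)$. The conditional law of $X$ given $A$, viewed as a random element of $\mathcal{P}(\X)$, is denoted by $\pi_A$. Then
\begin{equation}
I(A;Y_j)=I_j(\E\pi_A)-\E I_j(\pi_A).\label{EQ:MI}
\end{equation}
We abbreviate
\begin{align}
m(A)&=\min\{I(A;Y_1),I(A;Y_2)\},\\
d(A)&=I(X;Y_1|A)-I(X;Y_2|A)=\E D(\pi_A).
\end{align}
The largest possible common rate is $C_0=\max_p\min_jI_j(p)$.

\subsection{Envelopes}

The upper concave and lower convex envelopes of $D$ are
\begin{equation}
\Du(p)=\max_{A:\,\E\pi_A=p}d(A),\qquad \Dl(p)=\min_{A:\,\E\pi_A=p}d(A).
\end{equation}
The extrema are attained, and both envelopes are continuous. If $A$ attains $\Du(p)$, then
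\[
\Du(p)=\E D(\pi_A)\le\E\Du(\pi_A)\le\Du(p).
\]
Equality throughout gives the following property, which holds equally for $\Dl$.

\smallskip
\noindent(E) \emph{$D=\Du$ at every value of $\pi_A$, and $\Du$ is affine on the convex hull of these values.}
\smallskip

Define
\begin{equation}
\varphi_1=D-\Dl,\quad \varphi_2=\Du-D,\quad \omega=\varphi_1+\varphi_2=\Du-\Dl.
\end{equation}
The function $\omega$ is concave. By \eqref{EQ:MI},
\begin{equation}
\varphi_j(p)=\max_{U:\,\E\pi_U=p}\big[I(U;Y_j)-I(U;Y_\jb)\big].\label{EQ:phi}
\end{equation}
Hence $C_j=\max_p\varphi_j(p)$ is the wiretap capacity of user $j$ \cite{CK}.

\section{Envelope Splitting Lemma}\label{SEC:lemma}

\subsection{Two Wiretap Codes on One Input}

The standard converse limits user $j$ to the confidential rate $\varphi_j(p)$ on channel uses whose conditional input law is $p$. It allows both users to obtain these rates at the same time, which time division cannot do. The difference disappears on the \emph{contact set}
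\begin{equation}
\K=\{p\in\mathcal{P}(\X):\min\{\varphi_1(p),\varphi_2(p)\}=0\},
\end{equation}
where at most one user has a positive rate. On $\K$ we have $\omega=\max\{\varphi_1,\varphi_2\}$.

\subsection{Statement of the Lemma}

Any input law can be split into points of $\K$ without reducing the total rate.

\begin{lemma}[Envelope Splitting Lemma]\label{LEMMA:split}
Suppose that $|\X|=2$ or that the BC is more capable. For every $p\in\mathcal{P}(\X)$ there is an auxiliary $B$ with
\begin{equation}
\E\pi_B=p,\qquad \pi_B\in\K,\qquad \E\omega(\pi_B)=\omega(p).
\end{equation}
\end{lemma}

The proof is in Section~\ref{SUBSEC:split}.

\section{Broadcast Channels with Privacy Leakage Constraints}\label{SEC:BC}

\subsection{Problem Setting}

The messages $M_0,M_1,M_2$ are independent and uniform, with rates $R_0,R_1,R_2$. A stochastic encoder maps them to $X^n$, which is sent over the memoryless BC. Receiver $j$ estimates $(M_0,M_j)$ from $Y_j^n$.

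\begin{definition}[Leakage-Capacity Region]
Let $L_1,L_2\ge0$. A rate triple is achievable if, for every $\epsilon>0$, there are codes of arbitrarily large length $n$ with average error probability at most $\epsilon$ and
\begin{equation}
\tfrac1nI(M_j;Y_\jb^n)\le L_j+\epsilon,\quad j=1,2.
\end{equation}
The closure of the achievable triples is $\C(L_1,L_2)$. The secrecy-capacity region is $\C(0,0)$.
\end{definition}

\subsection{Inner and Outer Bounds}

We use two results of \cite{GKP}. By \cite[Theorem~1]{GKP}, $\C(L_1,L_2)$ contains every nonnegative triple that satisfies, for some $(U_0,U_1,U_2,X)$ and $j=1,2$,
\begin{equation}
\begin{aligned}
R_0&\le m(U_0)\\
R_j&\le I(U_j;Y_j|U_0)-I(U_j;U_\jb,Y_\jb|U_0)+L_j\\
R_0+R_j&\le I(U_j;Y_j|U_0)+m(U_0)\\
R_0+R_1+R_2&\le I(U_1;Y_1|U_0)+I(U_2;Y_2|U_0)\\
&\qquad-I(U_1;U_2|U_0)+m(U_0).
\end{aligned}\label{EQ:inner}
\end{equation}
By \cite[Theorem~3]{GKP}, $\C(L_1,L_2)$ lies in the closure of the set of nonnegative triples that satisfy, for some $(W,U,V,X)$,
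\begin{subequations}\label{EQ:outer}
\begin{align}
R_0&\le m(W)\label{EQ:o0}\\
R_1&\le d(W,V)-d(W,U,V)+L_1\label{EQ:o1}\\
R_1&\le d(W)-d(W,U)+L_1\label{EQ:o2}\\
R_2&\le d(W,V)-d(W)+L_2\label{EQ:o3}\\
R_0+R_2&\le I(V;Y_2|W)+m(W)\label{EQ:o4}\\
\textstyle\sum_{i=0}^2R_i&\le I(U;Y_1|W,V)+I(V;Y_2|W)+m(W)\label{EQ:o5}\\
\textstyle\sum_{i=0}^2R_i&\le I(U;Y_1|W)+I(V;Y_2|W,U)+m(W).\label{EQ:o6}
\end{align}
\end{subequations}
We have omitted two inequalities that are not needed, and have used $I(U;Y_1|A)-I(U;Y_2|A)=d(A)-d(A,U)$.

For binary inputs a weaker outer bound suffices.

\begin{proposition}[Envelope Outer Bound]\label{PROP:outer}
If $(R_0,R_1,R_2)\in\C(L_1,L_2)$, then some $W$ satisfies
\begin{equation}
R_0\le m(W),\qquad R_j\le\E\varphi_j(\pi_W)+L_j,\quad j=1,2.\label{EQ:env}
\end{equation}
\end{proposition}

This is a consequence of \eqref{EQ:o0}, \eqref{EQ:o2} and \eqref{EQ:o3}. Appendix~\ref{APP:outer} gives a direct proof that also covers product channels.

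\begin{definition}[RTD Scheme]
An RTD scheme consists of a pair $(W,X)$, a selector $J=J(W)\in\{1,2\}$, and an auxiliary $U$ that attains the maximum in \eqref{EQ:phi} for user $J$ given each value of $W$. Its confidential rates and randomization rates are
\begin{align}
r_j&=\E\big[\mathbf{1}_{\{J=j\}}\varphi_j(\pi_W)\big],\\
e_j&=\mathbb{P}(J=j)\,I(U;Y_\jb|W,J=j).
\end{align}
The region $\RT$ is the union, over all RTD schemes, of the nonnegative triples with $R_0\le m(W)$, $R_1\le r_1$ and $R_2\le r_2$.
\end{definition}

The rates $m(W),r_1,r_2$ depend only on the law of $(\pi_W,J)$, through $|\X|+3$ continuous moments. By Carath\'eodory's theorem $|\mathcal{W}|\le|\X|+4$ suffices, and $\RT$ is compact. It is convex, because including a time-sharing variable in $W$ averages the $r_j$ and makes each $I(W;Y_j)$ at least its average.

\begin{proposition}[RTD Inner Bound]\label{PROP:inner}
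Fix an RTD scheme and $R_0\ge0$. If $0\le\ell_j\le L_j$ for $j=1,2$ and
\begin{equation}
R_0+(\ell_1-e_1)^++(\ell_2-e_2)^+\le m(W),\label{EQ:slack}
\end{equation}
then $(R_0,r_1+\ell_1,r_2+\ell_2)\in\C(L_1,L_2)$. In particular, $\RT\subseteq\C(0,0)$.
\end{proposition}

\begin{IEEEproof}
In \eqref{EQ:inner} take $U_0=W$. Let $U_j=U$ when $J=j$, and let $U_j$ be constant otherwise. Then $I(U_1;U_2|U_0)=0$, $I(U_j;Y_j|U_0)=r_j+e_j$ and $I(U_j;U_\jb,Y_\jb|U_0)=e_j$. All inequalities in \eqref{EQ:inner} follow from $\ell_j\le L_j$ and \eqref{EQ:slack}.
\end{IEEEproof}

\subsection{Leakage-Capacity Results}

For $0\le R_0\le C_0$ define
\begin{equation}
S(R_0)=\max_{W:\,m(W)\ge R_0}\E\max\{\varphi_1(\pi_W),\varphi_2(\pi_W)\}.
\end{equation}

\begin{theorem}[Total Confidential Rate]\label{TM:total}
Suppose that $|\X|=2$ or that the BC is more capable. For every $R_0\in[0,C_0]$,
\begin{equation}
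\max\{R_1+R_2:(R_0,R_1,R_2)\in\C(0,0)\}=S(R_0),
\end{equation}
and an RTD scheme attains the maximum. In particular, the secrecy sum-capacity is $S(0)=\max\{C_1,C_2\}$.
\end{theorem}

The proof is in Section~\ref{SUBSEC:total}. If $C_1=C_2$, it follows that the secrecy-capacity region without a common message is the triangle $R_1+R_2\le C_1$.

Unequal weights on $R_1$ and $R_2$ need a further argument. For a binary input let $\kappa_j=-I_j''$ on $(0,1)$. This function is either identically zero or strictly positive.

\begin{definition}[Regular BC]
A binary-input BC is \emph{regular} if $\kappa_1,\kappa_2>0$ and $\kappa_1/\kappa_2$ is strictly monotone.
\end{definition}

By relabeling the receivers and then the input symbols, we may assume that a regular BC has
\begin{equation}
C_1\ge C_2\quad\text{and}\quad\kappa_1/\kappa_2\ \text{decreasing}.\label{EQ:label}
\end{equation}
Let $[0,b]$ be the largest interval starting at $0$ on which $\Dl$ is affine, and set
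\begin{equation}
R^\star=\max\{m(W):\pi_W\in[0,b]\}.
\end{equation}

\begin{theorem}[Secrecy-Capacity Region of Regular BCs]\label{TM:regular}
Consider a regular BC labeled as in \eqref{EQ:label}. Fix $R_0\in[0,C_0]$ and $\lambda_1,\lambda_2\ge0$. An RTD scheme attains the maximum of $\lambda_1R_1+\lambda_2R_2$ over $(R_0,R_1,R_2)\in\C(0,0)$ in each of the following cases:
\begin{enumerate}
\item $\lambda_1\ge\lambda_2$;
\item $R_0>R^\star$;
\item $C_1=C_2$.
\end{enumerate}
Consequently, $\C(0,0)$ and $\RT$ coincide on $\{R_0>R^\star\}$, and $\C(0,0)=\RT$ if $C_1=C_2$.
\end{theorem}

The proof is in Section~\ref{SUBSEC:regular}. We next allow positive leakage.

\begin{theorem}[Positive Leakage]\label{TM:leak}
Let the BC, $R_0$ and $(\lambda_1,\lambda_2)$ be covered by Theorem~\ref{TM:total} (with $\lambda_1=\lambda_2=1$) or by Theorem~\ref{TM:regular}. Let $\sigma$ be the corresponding maximum under secrecy. Then every $(R_0,R_1,R_2)\in\C(L_1,L_2)$ satisfies
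\begin{equation}
\lambda_1R_1+\lambda_2R_2\le\sigma+\lambda_1L_1+\lambda_2L_2.\label{EQ:linear}
\end{equation}
Equality is attained whenever some RTD scheme that attains $\sigma$ satisfies
\begin{equation}
R_0+(L_1-e_1)^++(L_2-e_2)^+\le m(W).\label{EQ:range}
\end{equation}
\end{theorem}

\begin{remark}[Why Secrecy Helps]
Without secrecy, the average of the two sum-rate inequalities in the outer bound of \cite{NE} gives $R_1+R_2\le\frac12\max_p[I_1(p)+I_2(p)+\omega(p)]$. The same function $\omega$ thus governs both problems. At a contact point, $\omega$ is in general attained only by adding artificial noise to the input. Such noise wastes rate in the ordinary problem. Under secrecy it is part of the optimal code.
\end{remark}

For more capable BCs no restriction on the leakages is needed. Let $\RS(L_1,L_2)$ be the union, over all $(A,X)$, of the nonnegative triples with
\begin{equation}
\begin{aligned}
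R_2&\le L_2\\
R_0+R_2&\le m(A)\\
R_1&\le d(A)+L_1\\
R_0+R_1+R_2&\le I(X;Y_1|A)+m(A).
\end{aligned}\label{EQ:SC}
\end{equation}

\begin{theorem}[More Capable BCs]\label{TM:MC}
Let receiver 1 be more capable. For all $L_1,L_2\ge0$,
\begin{equation}
\C(L_1,L_2)\cap\{R_2\le L_2\}=\RS(L_1,L_2).\label{EQ:MC}
\end{equation}
Moreover, for every $(R_0,R_1,R_2)\in\C(L_1,L_2)$ there is a $\delta\ge0$ with $(R_0,R_1+\delta,R_2-\delta)\in\RS(L_1,L_2)$.
\end{theorem}

The proof is in Section~\ref{SUBSEC:MC}. The second statement determines the maximum of $\lambda_1R_1+\lambda_2R_2$ for all $\lambda_1\ge\lambda_2$, all common rates and all leakages.

Finally, consider the product of $K$ BCs. The sender chooses one input for each component, and the components act independently. A superscript $(k)$ refers to component $k$.

\begin{theorem}[Product BCs]\label{TM:product}
Suppose that each component has a binary input or is more capable, in either direction. For every feasible $R_0$, the largest $R_1+R_2$ in $\C(0,0)$ is
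\begin{equation}
\max\ \sum_{k=1}^K\E\max_{j}\varphi_j^{(k)}\big(\pi_{W^{(k)}}\big),
\end{equation}
where the maximum is over pairs $(W^{(k)},X^{(k)})$ with $\min_j\sum_kI(W^{(k)};Y_j^{(k)})\ge R_0$. In particular, the secrecy sum-capacity is $\sum_k\max\{C_1^{(k)},C_2^{(k)}\}$.
\end{theorem}

\section{Special Cases}\label{SEC:special}

\subsection{Binary Inputs and Binary Outputs}

Suppose that both outputs are binary and that neither is independent of the input. After relabeling the outputs, $\mathbb{P}(Y_j=1)=\Delta_j(p+u_j)$ and $\mathbb{P}(Y_j=0)=\Delta_j(v_j-p)$, with $\Delta_j>0$, $u_j\ge0$ and $v_j\ge1$. Differentiation gives $\kappa_j(p)=\log e/[(p+u_j)(v_j-p)]$, so that
\begin{equation}
\frac{\kappa_1(p)}{\kappa_2(p)}=\frac{p+u_2}{p+u_1}\cdot\frac{v_2-p}{v_1-p}.\label{EQ:ratio}
\end{equation}
If $(u_1-u_2)(v_1-v_2)<0$, both factors are strictly monotone in the same direction, and the BC is regular. Otherwise both factors lie on the same side of $1$, and $D$ is concave or convex. The latter also holds if an output is independent of the input. For concave or convex $D$ we have $\K=[0,1]$, and Propositions~\ref{PROP:outer} and~\ref{PROP:inner} give $\C(0,0)=\RT$.

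Call a binary-input BC \emph{skew-symmetric} if $I_2(p)=I_1(1-p)$. This implies $C_1=C_2$, and we obtain the following.

\begin{corollary}[Binary Outputs]\label{COR:BIBO}
A BC with binary input and outputs either is regular or has $\C(0,0)=\RT$. If it is skew-symmetric, then $\C(0,0)=\RT$.
\end{corollary}

\subsection{More Capable BCs with One Protected Message}

Letting $L_2\to\infty$ in \eqref{EQ:MC} gives the entire region when only $M_1$ is subject to a leakage constraint. This extends the result of \cite{GKP} for physically degraded BCs to all more capable BCs, and adds a common message. When $L_1\to\infty$ as well, we obtain the capacity region found by El Gamal \cite{EG}.

\subsection{Ternary Inputs}

Theorem~\ref{TM:total} does not hold for all BCs with $|\X|=3$. The Blackwell BC has binary outputs, so $C_1,C_2\le1$. With a uniform input it achieves the confidential rates $R_j=H(Y_j|Y_\jb)=2/3$ simultaneously; take $U_0$ constant and $U_j=Y_j$ in \eqref{EQ:inner}. Their sum is $4/3$.

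\section{Example}\label{SEC:example}

In the BSSC, the input $X=0$ gives $Y_1=0$ and a uniform $Y_2$. The input $X=1$ gives a uniform $Y_1$ and $Y_2=1$. Thus
\begin{equation}
I_1(p)=h(p/2)-p,\qquad I_2(p)=I_1(1-p).
\end{equation}
In \eqref{EQ:ratio} we have $(u_1,v_1)=(0,2)$ and $(u_2,v_2)=(1,1)$, so the BC is regular. The function $D$ is concave on $[0,\frac12]$ and convex on $[\frac12,1]$. Set
\begin{equation}
C=\tfrac12\log\tfrac{32}{27}\approx0.12256.
\end{equation}
Direct calculation gives $D(\frac15)=\frac45C$ and $D'(\frac15)=-C$, so the tangent at $\frac15$ passes through $(1,0)$. Hence
\begin{equation}
\begin{aligned}
\Du(p)&=C(1-p),&&p\in[\tfrac15,1],\\
\Dl(p)&=-Cp,&&p\in[0,\tfrac45],
\end{aligned}
\end{equation}
and each envelope equals $D$ elsewhere. The concave function $\omega$ equals $C$ on $[\frac15,\frac45]$, and so $C_1=C_2=C$.

By Corollary~\ref{COR:BIBO}, the secrecy-capacity region of the BSSC is $\RT$. Without a common message it is the triangle $R_1+R_2\le C$.

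Let $\bar I=(I_1+I_2)/2$. Appendix~\ref{APP:curve} shows that
\begin{equation}
S\big(\bar I(\tfrac12)-\bar I(p)\big)=D(p)+Cp,\qquad 0<p\le\tfrac15.\label{EQ:curve}
\end{equation}
The optimal $\pi_W$ is uniform on $\{p,1-p\}$. For $p=\frac15$ this scheme has
\begin{align*}
r_1=r_2&=C/2,\\
m(W)&=\bar I(\tfrac12)-\bar I(\tfrac15)\approx0.09130,\\
e_1=e_2&=\tfrac12\big[I_2(\tfrac15)-\tfrac14I_2(\tfrac45)\big]\approx0.05185.
\end{align*}
A common rate of $0.0913$ bits therefore costs no total confidential rate. Theorem~\ref{TM:leak} gives
\begin{equation}
\max(R_1+R_2)=\tfrac12\log\tfrac{32}{27}+L_1+L_2
\end{equation}
whenever $(R_0,L_1,L_2)$ satisfies \eqref{EQ:range} with these values. For $R_0=0$ and $L_1=L_2=L$, this range includes $0\le L\le0.0975$. The sum-capacity is thus known exactly as it grows from $0.1226$ to about $0.3176$ bits. The latter value is more than $87\%$ of Marton's sum-rate without secrecy.

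\section{Proofs}\label{SEC:proofs}

\subsection{Proof of Lemma \ref{LEMMA:split}}\label{SUBSEC:split}

Let $|\X|=2$. The set $\K$ is closed and contains $0$ and $1$. If $p\in\K$, take $B$ constant. Otherwise $p$ lies in an open interval $(x_0,x_1)$ that is disjoint from $\K$ and has both endpoints in $\K$.

Fix $x\in(x_0,x_1)$. Since $D(x)<\Du(x)$, any $A$ that attains $\Du(x)$ has values of $\pi_A$ on both sides of $x$. By (E), $\Du$ is affine near $x$. Since $D(x)>\Dl(x)$, the same holds for $\Dl$. Thus $\omega$ is locally affine on $(x_0,x_1)$, and by continuity it is affine on $[x_0,x_1]$. Choose $B$ with $\pi_B\in\{x_0,x_1\}$ and $\E\pi_B=p$.

Now let receiver 1 be more capable; the other case is symmetric. As $D\ge0$ and $d(X)=0$, we have $\Dl=0$ and $\omega=\Du$. Let $B$ attain $\Du(p)$. By (E), $\varphi_2(\pi_B)=0$ and $\E\Du(\pi_B)=\Du(p)$.

\subsection{Proof of Theorem \ref{TM:total}}\label{SUBSEC:total}

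For achievability, take $W$ that attains $S(R_0)$, and let $J$ select the larger of $\varphi_1(\pi_W)$ and $\varphi_2(\pi_W)$. Then apply Proposition~\ref{PROP:inner}.

For the converse, Proposition~\ref{PROP:outer} gives a $W$ with $R_0\le m(W)$ and $R_1+R_2\le\E\omega(\pi_W)$. For each value of $W$, apply Lemma~\ref{LEMMA:split} to $\pi_W$, and set $W'=(W,B)$. The joint law of $(W,X)$ is unchanged, so $m(W')\ge m(W)\ge R_0$. Since $\pi_{W'}\in\K$,
\begin{equation}
\E\omega(\pi_W)=\E\omega(\pi_{W'})=\E\max_j\varphi_j(\pi_{W'})\le S(R_0).\label{EQ:conv}
\end{equation}
For $R_0=0$ the constraint on $W$ is void, and $S(0)=\max\{C_1,C_2\}$.

\subsection{Proof of Theorem \ref{TM:regular}}\label{SUBSEC:regular}

Put $G=\lambda_1\varphi_1+\lambda_2\varphi_2$. For a probability measure $\mu$ on $[0,1]$ with mean $\bar p$, let $g_j(\mu)=I_j(\bar p)-\int I_j\,d\mu$. By Proposition~\ref{PROP:outer} and \eqref{EQ:MI}, the weighted rate is at most
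\begin{equation}
\max\Big\{\int G\,d\mu:\ g_1(\mu)\ge R_0,\ g_2(\mu)\ge R_0\Big\}.\label{EQ:program}
\end{equation}
By compactness and Carath\'eodory's theorem there is a finitely supported maximizer $\mu$.

Suppose that some maximizer is supported on $\K$. Let it be the law of $\pi_W$, and assign each atom to a user $j$ with $\varphi_\jb=0$ there. This RTD scheme has $r_j=\int\varphi_j\,d\mu$ and attains \eqref{EQ:program}. It therefore suffices to find such a maximizer.

Three cases are immediate.
\begin{itemize}
\item If $\lambda_1=\lambda_2$, split the atoms as in \eqref{EQ:conv}.
\item If $R_0=C_0$, then $\mu$ is supported on $\{0,1\}$. Otherwise $W=X$ would give $m(W)>C_0$, since both $I_j$ are positive on $(0,1)$.
\item If $D''=\kappa_2-\kappa_1$ does not change sign, then $\K=[0,1]$.
\end{itemize}
We exclude these cases from now on. By \eqref{EQ:label} there is then a $c\in(0,1)$ such that $D$ is strictly concave on $[0,c]$ and strictly convex on $[c,1]$.

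\textbf{Shape of the envelopes:} If $D(x)=\Du(x)$ at an interior point $x$, the tangent at $x$ lies above $D$. This is impossible for $x\in[c,1)$. On each component of the open set $\{D<\Du\}$, the envelope is the chord of $D$, so no component is contained in $[0,c]$. Hence $\{D<\Du\}=(a,1)$ for some $a\in[0,c)$. In the same way $\{D>\Dl\}=(0,b)$ with $b\in(c,1]$. The complement of $\K$ is therefore $(a,b)$.

Let $s_+$ be the slope of $\Du$ on $[a,1]$, and let $s_-$ be the slope of $\Dl$ on $[0,b]$. We claim that
\begin{equation}
s_+\le s_-\quad\text{and}\quad D'<s_-\ \text{on}\ (a,b).\label{EQ:slopes}
\end{equation}
If $s_+>s_-$, the concave function $\omega$ is strictly increasing on $[0,b]$. Then $\varphi_1\le\omega<\omega(b)=\varphi_2(b)$ on $[0,b)$, while $\varphi_1=0$ on $[b,1]$. This gives $C_1<C_2$, contrary to \eqref{EQ:label}.

Next, $D\le\Du$ with equality at $a$, so $D'(a+)\le s_+$. Strict concavity gives $D'<s_+\le s_-$ on $(a,c]$. Likewise $D'(b-)\le s_-$, and strict convexity gives $D'<s_-$ on $[c,b)$. This proves \eqref{EQ:slopes}.

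\textbf{Optimality condition:} The $g_j$ are concave in $\mu$, and the constraints in \eqref{EQ:program} are strictly feasible because $R_0<C_0$. So there are multipliers $\nu_1,\nu_2\ge0$ such that $\mu$ maximizes
\[
\int(G-\Theta)\,d\mu+\Theta(\bar p),\qquad \Theta=\nu_1I_1+\nu_2I_2,
\]
among all probability measures.

Suppose that $\mu$ has an atom $z\in(a,b)$. Then $\bar p\in(0,1)$. Differentiating in the direction of each point mass shows that every atom of $\mu$ is a global maximizer on $[0,1]$ of
\begin{equation}
f(x)=G(x)-\Theta(x)+\Theta'(\bar p)\,x.
\end{equation}
With $\eta=\lambda_1-\lambda_2$ and $g=\eta D-\Theta$, we have
\begin{align}
f(x)&=g(x)+\lambda_2\Du(x)-\lambda_1\Dl(x)+\Theta'(\bar p)\,x,\label{EQ:f}\\
g''&=(\eta+\nu_2)\kappa_2-(\eta-\nu_1)\kappa_1.
\end{align}
Both envelopes are affine near $z$. Hence $f'(z)=0$ and $g''(z)=f''(z)\le0$.

\textbf{The case $\lambda_1>\lambda_2$:} The inequality $g''(z)\le0$ reads
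\[
(\eta-\nu_1)\frac{\kappa_1(z)}{\kappa_2(z)}\ge\eta+\nu_2>0.
\]
Since $\kappa_1/\kappa_2$ is strictly decreasing, $g''<0$ on $(0,z)$. On $[0,z]$ the function $\Dl$ is affine and $\Du$ is concave. By \eqref{EQ:f}, $f$ is strictly concave there and has no maximizer below $z$. Thus $\bar p\ge z$, and $f'(z)=0$ gives
\[
G'(z)=\Theta'(z)-\Theta'(\bar p)\ge0.
\]
On the other hand, $G=\eta\varphi_1+\lambda_2\omega$, so \eqref{EQ:slopes} gives
\[
G'(z)=\eta\big(D'(z)-s_-\big)+\lambda_2(s_+-s_-)<0.
\]
This contradiction proves case 1).

\textbf{The case $\lambda_1<\lambda_2$:} Now $g''(z)\le0$ reads
\[
(|\eta|-\nu_2)\frac{\kappa_2(z)}{\kappa_1(z)}\ge|\eta|+\nu_1>0,
\]
and so $g''<0$ on $(z,1)$. On $[z,1]$ the function $\Du$ is affine and $-\Dl$ is concave. Hence $f$ is strictly concave there and has no maximizer above $z$. It follows that $\mu$ is supported on $[0,b]$, so $R_0\le R^\star$. Together with case 1), this proves case 2).

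If $C_1=C_2$, exchanging both the receivers and the input symbols preserves \eqref{EQ:label}. Case 3) then reduces to case 1).

Finally, at each fixed $R_0$ the section of $\RT$ is convex, compact and closed under decreasing a rate. It is therefore the intersection of its supporting half-planes with nonnegative weights and the nonnegative quadrant. This gives the last assertions of the theorem.

\subsection{Proof of Theorem \ref{TM:leak}}

The two preceding proofs show that $\sigma$ is the maximum of $\lambda_1\E\varphi_1(\pi_W)+\lambda_2\E\varphi_2(\pi_W)$ subject to $m(W)\ge R_0$. Proposition~\ref{PROP:outer} therefore gives \eqref{EQ:linear}. Under \eqref{EQ:range}, Proposition~\ref{PROP:inner} with $\ell_j=L_j$ gives equality.

\subsection{Proof of Theorem \ref{TM:MC}}\label{SUBSEC:MC}

Taking $U_0=A$, $U_1=X$ and $U_2$ constant in \eqref{EQ:inner} shows that $\RS(L_1,L_2)\subseteq\C(L_1,L_2)$.

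The region $\RS$ is compact by Carath\'eodory's theorem, and all regions involved are closed under decreasing a rate. For the converse it thus suffices to consider a triple that satisfies \eqref{EQ:outer}. Put $A=(W,V)$ and $R_\Sigma=R_0+R_1+R_2$. Since $D\ge0$, every term $d(\cdot)$ is nonnegative. We claim that
\begin{subequations}\label{EQ:mc}
\begin{align}
R_0&\le m(A)\label{EQ:m0}\\
R_0+R_2&\le I(A;Y_2)\label{EQ:m1}\\
R_1&\le d(A)+L_1\label{EQ:m2}\\
R_1+R_2&\le d(A)+L_1+L_2\label{EQ:m3}\\
R_\Sigma&\le m(A)+d(A)+L_1\label{EQ:m4}\\
R_\Sigma&\le m(A)+I(X;Y_1|A).\label{EQ:m5}
\end{align}
\end{subequations}
The first three follow from \eqref{EQ:o0}, \eqref{EQ:o4} and \eqref{EQ:o1}, respectively. Adding \eqref{EQ:o2} and \eqref{EQ:o3} gives \eqref{EQ:m3}.

Adding \eqref{EQ:m1} and \eqref{EQ:m2} gives \eqref{EQ:m4} with $I(A;Y_2)$ in place of $m(A)$. Adding \eqref{EQ:o2} and \eqref{EQ:o4} gives
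\begin{align*}
R_\Sigma&\le d(W)+I(V;Y_2|W)+I(W;Y_1)+L_1\\
&=d(A)+I(A;Y_1)+L_1,
\end{align*}
because $d(W)-d(A)=I(V;Y_1|W)-I(V;Y_2|W)$. This proves \eqref{EQ:m4}.

By \eqref{EQ:o5}, $R_\Sigma\le I(X;Y_1|A)+I(A;Y_2)$. By \eqref{EQ:o6} and $d(W,U)\ge0$,
\begin{equation}
R_\Sigma\le I(W,U;Y_1)+I(X;Y_2|W,U)\le I(X;Y_1).\label{EQ:cap}
\end{equation}
These two bounds give \eqref{EQ:m5}.

\textbf{Shifting rate to user 1:} Let
\[
R_2'=\min\{R_2,\ L_2,\ m(A)-R_0\},\qquad R_1'=R_1+R_2-R_2'.
\]
Depending on which term attains the minimum, \eqref{EQ:m2}, \eqref{EQ:m3} or \eqref{EQ:m4} gives $R_1'\le d(A)+L_1$. With \eqref{EQ:m0} and \eqref{EQ:m5}, the triple $(R_0,R_1',R_2')$ satisfies \eqref{EQ:SC}. This proves the second statement.

\textbf{The case $R_2\le L_2$:} If $R_0+R_2\le m(A)$, then \eqref{EQ:SC} already holds. Otherwise \eqref{EQ:m1} gives
\[
I(A;Y_1)<R_0+R_2\le I(A;Y_2).
\]
Let $A_t$ consist of $A$ and an independently erased copy of $X$ that is present with probability $t$. Then
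\[
I(A_t;Y_j)=I(A;Y_j)+tI(X;Y_j|A),\quad d(A_t)=(1-t)d(A).
\]
By \eqref{EQ:cap} there is a $t\in(0,1]$ with $I(A_t;Y_1)=R_0+R_2$. Since $I(A_t;Y_2)\ge I(A;Y_2)$, we have $m(A_t)=R_0+R_2$. The last inequality of \eqref{EQ:SC} for $A_t$ is then \eqref{EQ:cap}. Finally, \eqref{EQ:m4} and $d(A)\le I(X;Y_1|A)$ give
\[
R_1\le d(A)+L_1-tI(X;Y_1|A)\le d(A_t)+L_1.
\]
So \eqref{EQ:SC} holds for $A_t$, which proves \eqref{EQ:MC}.

\subsection{Proof of Theorem \ref{TM:product}}

For the converse, start from \eqref{EQ:prodouter} in Appendix~\ref{APP:outer} with $L_1=L_2=0$, and add the bounds on $R_1$ and $R_2$. Refine each $W^{(k)}$ as in \eqref{EQ:conv}. This preserves $\E\omega^{(k)}(\pi_{W^{(k)}})$ and does not decrease any $I(W^{(k)};Y_j^{(k)})$.

For achievability, take independent RTD schemes on the components, each selecting the user with the larger $\varphi_j^{(k)}$. In \eqref{EQ:inner}, let $U_0$, $U_1$ and $U_2$ be the $K$-tuples of the variables used in the proof of Proposition~\ref{PROP:inner}. Every mutual information term is then a sum over the components, and the claimed rates follow.

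\section{Summary and Concluding Remarks}\label{SEC:summary}

Under secrecy, randomized time division attains the optimal trade-off between the common rate and the total confidential rate of every binary-input BC. For the BSSC, and for every regular BC with equal wiretap capacities, it attains the entire secrecy-capacity region. The optimality persists over an explicit range of leakages. The reason is geometric. On an interval, both envelopes of $I_1-I_2$ are affine wherever both users could have a positive confidential rate, so such input laws can be split at no loss in total rate.

Several cases remain open. For regular BCs with $C_1>C_2$, our argument does not cover weights that favor the weaker user when $R_0\le R^\star$. For binary-input BCs that are neither regular nor more capable, it covers only the total rate. Beyond the leakage range \eqref{EQ:range}, the binary-input problem is open in general, and its far end is the classical problem without secrecy.

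\appendices

\section{Proof of Proposition \ref{PROP:outer}}\label{APP:outer}

We show that for a product of $K$ BCs, every triple in $\C(L_1,L_2)$ satisfies
\begin{equation}
\begin{aligned}
R_0&\le\min_j\sum_kI\big(W^{(k)};Y_j^{(k)}\big),\\
R_j&\le\sum_k\E\varphi_j^{(k)}\big(\pi_{W^{(k)}}\big)+L_j,\quad j=1,2,
\end{aligned}\label{EQ:prodouter}
\end{equation}
for some $W^{(1)},\dots,W^{(K)}$. The proposition is the case $K=1$.

Take a code of length $n$ and list its $N=nK$ component uses in any order. Let $k(i)$ be the component of use $i$. Below, $\epsilon'$ denotes a quantity that vanishes as $\epsilon\to0$ and $n\to\infty$. By Fano's inequality,
\[
I(M_j;Y_\jb^N|M_0)\le I(M_j;Y_\jb^N)+H(M_0|Y_\jb^N)\le n(L_j+\epsilon').
\]
Set $W_i=(M_0,Y_1^{i-1},Y_{2,i+1}^N)$. For both $j=1$ and $j=2$,
\begin{align*}
n(R_j-L_j-2\epsilon')&\le I(M_j;Y_j^N|M_0)-I(M_j;Y_\jb^N|M_0)\\
&\stackrel{(a)}{=}\sum_{i=1}^N\big[I(M_j;Y_{j,i}|W_i)-I(M_j;Y_{\jb,i}|W_i)\big]\\
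&\stackrel{(b)}{\le}\sum_{i=1}^N\E\varphi_j^{(k(i))}(\pi_{W_i}).
\end{align*}
Here (a) telescopes the terms $I(M_j;Y_1^i,Y_{2,i+1}^N|M_0)$ over $i$. Step (b) uses \eqref{EQ:phi} and the Markov chain $(W_i,M_j)-X_i-(Y_{1,i},Y_{2,i})$. In addition,
\[
n(R_0-\epsilon')\le I(M_0;Y_j^N)\le\sum_{i=1}^NI(W_i;Y_{j,i}).
\]

Let $Q_k$ be uniform on the uses of component $k$ and independent of everything else. Put $W^{(k)}=(Q_k,W_{Q_k})$. Then \eqref{EQ:prodouter} holds up to $2\epsilon'$. Its right-hand sides are continuous functions of the laws of the $\pi_{W^{(k)}}$, and these laws range over compact sets. We may therefore pass to a limit, and then reduce to finite supports by Carath\'eodory's theorem.

\section{Proof of \eqref{EQ:curve}}\label{APP:curve}

Let $\pi_W$ be uniform on $\{p,1-p\}$. Then $m(W)=\bar I(\frac12)-\bar I(p)$ and $\varphi_1(p)=\varphi_2(1-p)=D(p)+Cp$. This proves the lower bound.

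For the upper bound put $t=(D'(p)+C)/\bar I'(p)$. As $D'$ decreases on $(0,\frac15]$ to $-C$, we have $t\ge0$, with equality only for $p=\frac15$. Also $t<2$, because $2I_2'(p)\ge2I_2'(\frac15)=2-\log\frac32>C$. Every $W$ satisfies $m(W)\le\bar I(\frac12)-\E\bar I(\pi_W)$. Hence
\[
S(R_0)+tR_0\le t\bar I(\tfrac12)+\max_x\psi(x),\qquad\psi=\omega-t\bar I,
\]
and it suffices to show that $p$ maximizes $\psi$.

The function $\psi$ is symmetric about $\frac12$ and convex on $[\frac15,\frac45]$, so its maximum is attained in $[0,\frac15]$. There
\[
\psi(x)=(1-\tfrac t2)I_1(x)-(1+\tfrac t2)I_2(x)+Cx,
\]
and $\psi'(p)=0$. If $t=0$, then $\psi$ is concave on this interval and we are done. If $t>0$, regularity shows that $\psi'$ first decreases and then possibly increases, and $\psi'(\frac15)=-t\bar I'(\frac15)<0$. So $\psi'$ is positive before $p$ and negative after it, as required.

\end{document}
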